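# Bootstrap consistency for multistage sampling without coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** In multistage surveys, the primary sampling units are usually drawn without replacement, and the bootstrap resamples them with replacement. Chauvet (2015) justified this practice for simple random sampling at the first stage with a vanishing sampling fraction, by means of a coupling algorithm and of the Mallows metric. We give a short self-contained proof. It consists of a classical identity for symmetric polynomials, proved here by a symmetry argument, and of one Taylor expansion, applied first to the sample and then to the resample. The same identity replaces the second coupling of that paper and gives its central limit theorem for the Horvitz–Thompson estimator. Both results are obtained under a scale-free Lyapunov condition. An example shows that some nondegeneracy condition, left implicit in the original statements, is needed.

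## 1. Introduction

Household surveys often reach their respondents in several steps. Geographical areas, called primary sampling units (PSUs), are drawn first, and dwellings or individuals are then drawn inside them; see [17, Chapter 4]. Analytic variance estimation is laborious for such designs, and a common alternative is to resample the PSUs with replacement [14]. An account of this practice is given in [1].

The estimators attached to the successive first-stage draws are dependent, so the bootstrap theory for independent data does not apply as it stands. Chauvet [4] removes the dependence by coupling. His bootstrap theorem [4, Theorem 4.2] rests on a joint selection of samples with and without replacement, on four propositions comparing the two samples and their resamples, and on a theorem of Bickel and Freedman [2]. His central limit theorem [4, Theorem 3.2] uses a second coupling, with Bernoulli sampling. Our approach is to write down the joint characteristic function of the sample sum and the sample sum of squares. It is a normalized elementary symmetric polynomial, which differs little from a power. The numerator and the denominator of the Student ratio are thus handled together, and no coupling, truncation or separate law of large numbers is required.

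In this paper, we prove both theorems in this way. The notation and the assumptions are set out in Section 2. In Section 3, we state the inequality on symmetric polynomials and its consequences for the Horvitz–Thompson estimator. The bootstrap theorem, which is the main result, is stated in Section 4, along with an example on the role of the assumptions. All proofs are in Section 5. The proof of the bootstrap theorem consists of Sections 5.1, 5.2 and 5.4, and the only limit theorems it uses are the continuity theorem for characteristic functions and standard properties of weak convergence. The propositions of [4] on mean-square consistency and on smooth functions of totals are not considered.

## 2. Framework

A finite population is divided into $N$ PSUs, with sub-totals $Y_1,\ldots,Y_N$. The parameter is $Y=\sum_i Y_i$, and $\mu_Y=Y/N$. A simple random sample without replacement (SI) of $n$ PSUs is drawn, and $f=n/N$. The quantities $N,n,f$ are written $N_I,n_I,f_I$ in [4]. Limits are taken along a sequence of populations and designs, whose index is omitted.

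Subsampling in the $i$th PSU yields an unbiased estimator $\hat Y_i$ of $Y_i$, with variance $V_i$. As in [4], the subsampling designs are arbitrary, do not depend on the first-stage sample, and are carried out independently. We may therefore regard $\hat Y_1,\ldots,\hat Y_N$ as independent random variables, independent of the first-stage draws. Let $Z_j$ be the estimator for the PSU obtained at the $j$th draw, and put
$$
\bar Z=\frac1n\sum_{j=1}^n Z_j,\qquad s_Z^2=\frac1{n-1}\sum_{j=1}^n(Z_j-\bar Z)^2 .
$$
The Horvitz–Thompson estimator is $\hat Y=N\bar Z$. The $Z_j$ have a common distribution, with mean $\mu_Y$ and variance
$$
\sigma^2=\tau^2+\frac1N\sum_{i=1}^N V_i,\qquad\text{where }\ \tau^2=\frac1N\sum_{i=1}^N(Y_i-\mu_Y)^2 .
$$
Two of them have covariance $-\tau^2/(N-1)$, so that
$$
V(\hat Y)=\frac{N^2}{n}\Big(\sigma^2-\frac{n-1}{N-1}\,\tau^2\Big). \tag{2.1}
$$

The following assumptions keep the labels they have in [4].

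- **H1:** $n\to\infty$, and $f$ has a limit in $[0,1)$.
- **H2:** $N^{-1}\sum_i E|\hat Y_i|^{2+\delta}<C_1$ for some constants $\delta>0$ and $C_1$.
- **H4:** $\tau^2>C_3$ for some constant $C_3>0$.

In place of (H2) and (H4), we only need a Lyapunov condition.

- **L:** $\sigma>0$, and for some fixed $\delta\in(0,1]$,
$$
\rho\equiv\sigma^{-2-\delta}E|Z_1-\mu_Y|^{2+\delta}=o(n^{\delta/2}).
$$

In (H2) we may take $\delta\le1$, after changing the constant. Then (H2) and (H4) give $\rho\le 2^{2+\delta}C_1C_3^{-1-\delta/2}$. Hence (H1), (H2) and (H4) imply (L), and so do (H1), (H2) and $\liminf\sigma>0$. Since $\rho\ge1$, (L) forces $n\to\infty$.

Theorems 3.2 and 4.2 of [4] are printed without (H4). They must be read with a nondegeneracy condition, since they are false otherwise (Section 4.2). A lower bound on the variance is indeed used in [4, Section 7.1].

Throughout, $\Phi$ is the standard normal distribution function, $\mathrm i=\sqrt{-1}$, and a ratio with a zero denominator is set to $0$.

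## 3. Asymptotic normality for multistage sampling

For one-stage SI sampling, asymptotic normality is due to Erdős and Rényi [7] and to Hájek [8], who both compare the design with Bernoulli sampling. Von Bahr [19] gives a Berry–Esseen bound for sampling from a set of independent random variables, which is the present model. Multistage designs are treated in [9] when the PSUs are drawn with replacement, in [12] by martingale methods, and in [5] for large-entropy designs at the first stage.

### 3.1. An inequality for sampling without replacement

Let $\phi_1,\ldots,\phi_N$ be complex numbers with mean $\phi$. Denote by $P_k$ the average of $\prod_{i\in s}\phi_i$ over the subsets $s\subset\{1,\ldots,N\}$ of size $k$, with $P_0=1$.

**Proposition 3.1.** *Assume that $N\ge2$ and that $|\phi_i|\le1$ for all $i$. Then for $1\le n\le N$ and $f=n/N$,*
$$
|P_n-\phi^n|\le\frac{nf}{2}\,(1-|\phi|^2), \tag{3.1}
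$$
$$
\Big|P_n-\prod_{i=1}^N(1-f+f\phi_i)\Big|\le3\sqrt n\,|1-\phi|. \tag{3.2}
$$

When the $\phi_i$ are values of characteristic functions, (3.1) compares SI sampling with sampling with replacement, and (3.2) compares it with Bernoulli sampling. They take the place of Algorithms 4.1 and 3.1 of [4], respectively.

Both bounds come from identity (5.1) below, which is a case of an identity of Dougall [6]. Roos [16] generalizes that identity to permanents and deduces bounds of the type (3.1); see also [15]. The use of such a bound to compare characteristic functions with and without replacement is taken from Bobkov [3, Sections 4 and 5], who proves $|P_n-\phi^n|\le6(n-1)/(N-1)$ by induction. Inequality (3.2) is an analytic counterpart of Hájek's coupling [8]. The joint transform of a sum and a sum of squares is a standard device for self-normalized sums [10]. What we add is the combination of these ideas, and its application to the theorems of [4].

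### 3.2. Variance estimation for SI sampling of PSUs

We consider the with-replacement variance estimator and the associated Student ratio,
$$
v_{\rm WR}=\frac{N^2}{n}s_Z^2,\qquad T=\frac{\hat Y-Y}{\sqrt{v_{\rm WR}}}=\frac{\sqrt n(\bar Z-\mu_Y)}{s_Z}.
$$

**Proposition 3.2.** *Assume that (L) holds. Then $s_Z^2/\sigma^2\to1$ in probability. If in addition $f\to0$, then $T\to\mathcal N(0,1)$ in distribution.*

### 3.3. Nonnegligible sampling fractions

The next result contains [4, Theorem 3.2]. It is not needed for the bootstrap.

**Theorem 3.1.** *Assume that (L) holds and that $\limsup f<1$. Then*
$$
\{V(\hat Y)\}^{-1/2}(\hat Y-Y)\to\mathcal N(0,1)\quad\text{in distribution}.
$$

## 4. With-replacement bootstrap for multistage sampling

For independent and identically distributed (i.i.d.) data, the bootstrap of the mean is studied in [2], and that of the Student ratio in [11]. Checking a Lindeberg or Lyapunov condition conditionally on the data is a textbook method [18, Theorem 23.4], and we use it too. For survey data, the with-replacement bootstrap of PSUs is due to Rao and Wu [14]; see [13] for a related resampling scheme based on weights, and [20] for bootstrap intervals under one-stage designs.

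### 4.1. With-replacement bootstrap of PSUs

Let $Z_1^*,\ldots,Z_m^*$ be drawn independently and uniformly from the list $Z_1,\ldots,Z_n$. Denote their mean by $\bar Z_m^*$, and put
$$
s_Z^{*2}=\frac1{m-1}\sum_{j=1}^m(Z_j^*-\bar Z_m^*)^2,\qquad T^*=\frac{\sqrt m(\bar Z_m^*-\bar Z)}{s_Z^*}.
$$
We write $\Pr^*$ for the probability given $Z_1,\ldots,Z_n$, and $u^*_\alpha$ for the $\alpha$-quantile of $T^*$ under $\Pr^*$. For $0<\alpha<1/2$, the Studentized bootstrap interval is
$$
\big[\hat Y-u^*_{1-\alpha}\sqrt{v_{\rm WR}},\ \ \hat Y-u^*_{\alpha}\sqrt{v_{\rm WR}}\big]. \tag{4.1}
$$

**Theorem 4.1.** *Assume that (L) holds and that $\rho=o(m^{\delta/2})$. Then*
$$
\sup_x|{\Pr}^*(T^*\le x)-\Phi(x)|\to0\quad\text{in probability}, \tag{4.2}
$$
*and $T^*\to\mathcal N(0,1)$ in distribution. If in addition $f\to0$, then*
$$
\sup_x|{\Pr}^*(T^*\le x)-\Pr(T\le x)|\to0\quad\text{in probability}, \tag{4.3}
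$$
*and the coverage probability of (4.1) tends to $1-2\alpha$.*

Under (H1), (H2) and (H4), $\rho$ is bounded, and the assumptions hold whenever $m\to\infty$, with no relation between $m$ and $n$. Theorem 4.1 therefore contains [4, Theorem 4.2], in both the conditional and the unconditional sense. It also shows that the normal limit of $T^*$ requires no condition on $f$.

By Slutsky's lemma, the coverage statement remains true if $v_{\rm WR}$ is replaced by any estimator whose ratio to $v_{\rm WR}$ tends to $1$ in probability. This covers the other two estimators proposed in [4]. The first is $(1-f)v_{\rm WR}$. The second adds to it the term $f^{-1}\sum\hat V_i$, where the sum is over the sampled PSUs and $\hat V_i$ estimates $V_i$. Under assumption (H3) of [4], namely that $N^{-1}\sum_iE(\hat V_i^2)$ is bounded, this term has first absolute moment $O(N)$. This is $o(N^2\sigma^2/n)$ when (H4) holds and $f\to0$.

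### 4.2. The need for nondegeneracy

Take $N=n^2$ and $m=n$. Let $\hat Y_i=Y_i=1$ for $i\le n$, and $\hat Y_i=Y_i=0$ otherwise. Then (H1) and (H2) hold, and $f\to0$. The number of sampled PSUs with $Y_i=1$ is hypergeometric and converges in distribution to a Poisson variable with mean $1$. It thus equals $1$ with probability tending to $e^{-1}$, and in that case $\hat Y=Y$. Given this event, that PSU is resampled exactly once with probability $(1-1/n)^{n-1}\to e^{-1}$, and then $s_Z^*>0$ and $T^*=0$.

Both statistics keep an atom at $0$, so neither is asymptotically normal, whatever the convention for zero denominators. Here $\rho\sim n^{\delta/2}$, so $o$ cannot be replaced by $O$ in the assumptions of Theorems 3.1 and 4.1.

## 5. Proofs of results

### 5.1. Proof of Proposition 3.1

Let $F_1,\ldots,F_N$ be the numbers $\phi_i$ in uniformly random order, so that $P_k=E(F_1\cdots F_k)$. Let $2\le k\le N$ and $R=F_3\cdots F_k$, with $R=1$ if $k=2$. Multiply $N\phi=F_1+\cdots+F_N$ by $F_1\cdots F_{k-1}$ and take expectations. By exchangeability,
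$$
N\phi P_{k-1}=(N-k+1)P_k+(k-1)E(F_1^2R).
$$
Since $E(F_1^2R)=E(F_2^2R)$ and $P_k=E(F_1F_2R)$, this reads
$$
\phi P_{k-1}-P_k=\frac{k-1}{2N}\,E\{(F_1-F_2)^2R\}. \tag{5.1}
$$
Now $|R|\le1$ and $E|F_1-F_2|^2=\frac{2N}{N-1}\big(N^{-1}\sum_i|\phi_i|^2-|\phi|^2\big)$. Therefore
$$
|P_k-\phi P_{k-1}|\le\frac{k-1}{N-1}\,(1-|\phi|^2), \tag{5.2}
$$
which also holds for $k=1$. Inequality (3.1) follows from $P_n-\phi^n=\sum_{k=1}^n\phi^{n-k}(P_k-\phi P_{k-1})$ and $(n-1)/(N-1)\le f$.

For (3.2), note that $1-|\phi|^2\le2|1-\phi|$, so that (5.2) gives $|P_k-P_{k-1}|\le3|1-\phi|$. Expanding the product in (3.2) shows that it equals $E(P_K)$, where $K$ is binomial with parameters $N$ and $f$. Finally, $E|K-n|\le\{V(K)\}^{1/2}\le\sqrt n$. ∎

### 5.2. Proof of Proposition 3.2

Fix real numbers $a,b$, and put $h(x)=\exp\{\mathrm i(ax+bx^2)\}$ and $c=\mathrm ib-a^2/2$. For random variables $\xi_1,\ldots,\xi_k$, put
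$$
A=\frac1{\sqrt k}\sum_{j=1}^k\xi_j,\qquad B=\frac1k\sum_{j=1}^k\xi_j^2 .
$$
Their sample variance is $s^2=(kB-A^2)/(k-1)$, their Student ratio is $A/s$, and $e^{\mathrm i(aA+bB)}=\prod_jh(\xi_j/\sqrt k)$. As a function of $(a,b)$, $e^c$ is the characteristic function of $(G,1)$ with $G$ standard normal. So when $k\to\infty$, the continuity theorem and Slutsky's lemma give the implication
$$
Ee^{\mathrm i(aA+bB)}\to e^c\ \text{ for all }a,b\quad\Longrightarrow\quad A/s\to\mathcal N(0,1). \tag{5.3}
$$

**Lemma 5.1.** *Let $\xi$ and $k$ vary along a sequence, with $E\xi=0$, $E\xi^2=1$ and $k^{-\delta/2}E|\xi|^{2+\delta}\to0$, where $\delta\in(0,1]$ is fixed. Then $\phi=Eh(\xi/\sqrt k)$ satisfies*
$$
k(\phi-1)\to c,\qquad \phi^k\to e^c,\qquad k(1-|\phi|^2)\to a^2 .
$$
*In particular, the Student ratio of $k$ independent copies of $\xi$ converges in distribution to $\mathcal N(0,1)$.*

*Proof.* Uniformly in real $x$,
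$$
h(x)=1+\mathrm iax+cx^2+O(|x|^{2+\delta}).
$$
This is Taylor's formula for $|x|\le1$, and for $|x|>1$ every term is $O(x^2)$. Taking $x=\xi/\sqrt k$ and expectations gives the first limit. Since $E|\xi|^{2+\delta}\ge1$, we have $k\to\infty$, and the other two limits follow. For independent copies, $Ee^{\mathrm i(aA+bB)}=\phi^k$, and (5.3) applies. ∎

We now take $k=n$ and $\xi_j=(Z_j-\mu_Y)/\sigma$, so that $s=s_Z/\sigma$ and $A/s=T$. Put
$$
X_i=\frac{\hat Y_i-\mu_Y}{\sigma\sqrt n},\qquad\phi_i=Eh(X_i).
$$
The $X_i$ are independent, so conditioning on the first-stage sample gives
$$
Ee^{\mathrm i(aA+bB)}=P_n. \tag{5.4}
$$
The mean of the $\phi_i$ is $\phi=Eh(\xi_1/\sqrt n)$, to which Lemma 5.1 applies by (L). With (3.1), we obtain
$$
|Ee^{\mathrm i(aA+bB)}-e^c|\le\frac{fa^2}{2}+o(1). \tag{5.5}
$$
The choice $a=0$ shows that $B\to1$ in probability. Since $EA^2\le1$ by (2.1), it follows that $s^2\to1$ in probability. If $f\to0$, the right-hand side of (5.5) tends to $0$ for all $a,b$, and (5.3) gives the limit of $T$. ∎

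### 5.3. Proof of Theorem 3.1

We keep the notation of (5.4), with $b=0$. The statistic of the theorem is $A/\sqrt{V(A)}$. Let $W=\sum_iI_iX_i$, where the $I_i$ are independent Bernoulli variables with mean $f$, independent of the $X_i$. Then $Ee^{\mathrm iaW}=\prod_i(1-f+f\phi_i)$. By (3.2), (5.4) and Lemma 5.1,
$$
Ee^{\mathrm iaA}-Ee^{\mathrm iaW}=O(n^{-1/2}). \tag{5.6}
$$
The summands of $W$ are independent, $EW=0$, and $V(W)=1-f\tau^2/\sigma^2$ lies in $[1-f,1]$. It suffices to consider subsequences along which $V(W)\to\kappa^2$, and then $\kappa^2>0$. Moreover,
$$
\sum_iE|I_iX_i-E(I_iX_i)|^{2+\delta}\le2^{2+\delta}f\sum_iE|X_i|^{2+\delta}=2^{2+\delta}\rho\,n^{-\delta/2}\to0 .
$$
Lyapunov's theorem for sums of independent variables gives $W\to\mathcal N(0,\kappa^2)$, and $A$ has the same limit by (5.6). Finally, (2.1) gives $|V(A)-V(W)|\le1/N$, so that $V(A)\to\kappa^2$. ∎

### 5.4. Proof of Theorem 4.1

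Put $\hat\sigma^2=(n-1)s_Z^2/n$ and $M=n^{-1}\sum_j|Z_j-\bar Z|^{2+\delta}$. By Proposition 3.2, $\hat\sigma/\sigma\to1$ in probability. By Minkowski's inequality, $EM\le2^{2+\delta}\rho\,\sigma^{2+\delta}$. Markov's inequality and the assumption $\rho=o(m^{\delta/2})$ then give
$$
m^{-\delta/2}M/\hat\sigma^{2+\delta}\to0\quad\text{in probability}. \tag{5.7}
$$

On the event $\{\hat\sigma>0\}$, whose probability tends to $1$, the variables $(Z_j^*-\bar Z)/\hat\sigma$ are i.i.d. under $\Pr^*$. They have mean $0$, variance $1$ and absolute moment $M/\hat\sigma^{2+\delta}$ of order $2+\delta$, and their Student ratio is $T^*$.

Let $\varepsilon>0$. There is $\eta>0$ such that, for any standardized $\xi$ and any $k$ with $k^{-\delta/2}E|\xi|^{2+\delta}\le\eta$, the Student ratio of $k$ independent copies of $\xi$ has a distribution function uniformly within $\varepsilon$ of $\Phi$. Otherwise a sequence of counterexamples with $\eta\to0$ would contradict Lemma 5.1, because weak convergence to the continuous function $\Phi$ is uniform. Together with (5.7), this proves (4.2). Taking expectations gives the unconditional limit.

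Now let $f\to0$. Proposition 3.2 gives $\sup_x|\Pr(T\le x)-\Phi(x)|\to0$, and (4.3) follows. By (4.2), $u^*_\alpha$ and $u^*_{1-\alpha}$ converge in probability to $\Phi^{-1}(\alpha)$ and $\Phi^{-1}(1-\alpha)$. When $s_Z>0$, the interval (4.1) contains $Y$ exactly if $u^*_\alpha\le T\le u^*_{1-\alpha}$. By Slutsky's lemma, the probability of this event tends to $1-2\alpha$. ∎
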